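\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\epsilon}
\begin{document}

\title{Proof of nonlinear supratransmission in a discrete chain,
with a corrected threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a chain of coupled pendula, driven sinusoidally at one end just
below its phonon band, has a sharp threshold of energy transmission. Under a
slowly raised drive it stores less than half the energy of a breather below
the threshold, and takes in a diverging number of breather energies above it.
The proof holds for the discrete equations at any coupling and does not use
integrability. We also locate the end of the evanescent regime to the next
order, where it differs from the accepted formula: the drive must be compared
with the {\em fundamental harmonic} of the breather rather than its peak, and
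discreteness raises the threshold.
\end{abstract}

\maketitle

\paragraph*{Introduction.}

A linear chain shaken at a frequency outside its phonon band responds with an
evanescent wave. Geniet and Leon discovered that a nonlinear chain ceases to do
so above a certain amplitude, where a large energy suddenly enters the medium
\cite{gl1,gl2}. This {\em nonlinear supratransmission} has since been found in
waveguide arrays \cite{khom}, Fermi-Pasta-Ulam chains \cite{klr},
multicomponent media \cite{multi} and lattices with purely nonlinear coupling
\cite{ahmad}. For the sine-Gordon chain the threshold was identified in
\cite{gl1} with the peak amplitude of the static breather, a rule supported by
simulations and experiments.

Later theory has followed two lines. One replaces the chain by an envelope
equation and reads the threshold from its standing soliton \cite{khom}. The
other attributes the effect to an instability of the evanescent profile
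\cite{leon}, or to a turning point of the periodic response \cite{klr,mka}. The
closest mathematical result is that of Susanto \cite{susanto}, who established
such a turning point for the discrete nonlinear Schr\"odinger equation at large
detuning. On the insulating side, localized periodic states have been
constructed for weakly anharmonic chains with nonresonant forcing \cite{gklo}.
Envelope equations have also been justified for undriven chains \cite{gm}.

The loss of a periodic state does not by itself force energy into the medium,
since the motion might remain small and aperiodic. To our knowledge the
bifurcation has not been proved for the chain of \cite{gl1}. That chain is not
integrable, it has no exact momentum or phase symmetry, and a sinusoidal drive
makes it radiate at the harmonics which lie in the band.

We give here a proof near the band edge, for any coupling and any even on-site
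potential with a softening quartic term. It rests on two balance laws. One
shows that above the threshold the drive pushes momentum into the chain. The
other supplies an almost conserved quantity, which creates a barrier below the
threshold and turns the growth of momentum into growth of energy above it. A
slow start and the abrupt start of \cite{gl1} are both treated.

Last we determine for which amplitudes an evanescent response exists, with all
harmonics retained. The answer confirms the leading term of the formula of
\cite{gl1} and corrects the next one.

\paragraph*{Model.}

Write $\nabla x_n=x_{n+1}-x_n$ and $\Delta x_n=\nabla x_n-\nabla x_{n-1}$. The
chain is
\begin{equation}\label{chain}
\ddot u_n-c^2\Delta u_n+V'(u_n)=0,\quad n\ge1,
\end{equation}
with $u_0=f(t)=A\sin\theta$, $\theta=\Omega t$, and square summable initial
data. The coupling $c>0$ is fixed. The potential $V\ge0$ is even and analytic,
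with $V(0)=0$ and $V'(u)=u+g(u)$, where
\begin{equation}
g(u)=-\frac{u^3}{6}+\frac{b\,u^5}{120}+O(u^7).
\end{equation}
Any negative cubic coefficient can be scaled to this value. The sine-Gordon and
Klein-Gordon chains of \cite{gl1} both have $b=1$.

We set $\Omega^2=1-\ep^2$. The linear evanescent wave decays as
$e^{-\lambda n}$ with $2c\sinh(\lambda/2)=\ep$, and the threshold proposed in
\cite{gl1} is
\begin{equation}\label{As}
A_s=4\arctan\frac{c\lambda}{\Omega}
=4\ep+\Big(\frac23-\frac1{6c^2}\Big)\ep^3+O(\ep^5).
\end{equation}
The symbols $O$ and $o$ refer to $\ep\to0$ and are uniform in $n$ and $t$. Sums
run over $n\ge0$ unless otherwise stated.

Let $p_n=\dot u_n$, $d_n=\nabla u_n$ and $h_n=\frac12p_n^2+V(u_n)$. The energy
and the momentum are
\begin{align}
E&=\sum_{n\ge1}h_n+\frac{c^2}2\sum d_n^2,\qquad
\dot E=-c^2\dot f d_0,\label{E}\\
P&=-\frac12\sum(p_n+p_{n+1})\,d_n.
\end{align}
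As $|\dot E|\le{\rm const}\sqrt E$, solutions exist for all time. The total
energy current is $c^2P$, so $c^2P/E$ is the mean velocity of the energy. Our
unit is $E_b=16c\ep$, the energy of the continuum breather of frequency
$\Omega$. We measure a state by $\rho_n^2=u_n^2+p_n^2$ and
\begin{equation}
M=\sum\rho_n^2,\qquad D=\sum(d_n^2+\dot d_n^{\,2}).
\end{equation}

\paragraph*{Bifurcation process.}

The envelope evolves on the time scale $\ep^{-2}$. We observe it for a much
longer time,
\begin{equation}\label{T}
T=\tau/\ep^2,\qquad \tau\to\infty,\qquad \ep^{2/9}\tau\to0,
\end{equation}
and allow the amplitude to vary as $A=4\ep\,a(t/T)$. Here $a\ge0$ is a fixed
nondecreasing $C^3$ function on $[0,1]$. A {\em slow start} has $a(0)=0$ and
the chain at rest. The {\em abrupt start} of \cite{gl1} has constant $a$,
$u_n(0)=0$ and $\dot u_n(0)=A\Omega e^{-\lambda n}$.

\begin{theorem}\label{dyn}
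(i) For a slow start with $a(1)<1$, uniformly on $0\le t\le T$,
\begin{equation}\label{stored}
\frac{E(t)}{E_b}=\frac{1-\sqrt{1-a(t/T)^2}}2+o(1).
\end{equation}
(ii) Let $a(1)>1$, and let $M=O(\ep)$ and $D=O(\ep^3)$ at $t=0$, as is the case
for both starts. There is $\kappa>0$ such that, for small $\ep$ and some
$t_1\le T$,
\begin{equation}\label{growth}
E(t_1)/E_b\ge\kappa\sqrt\tau\longrightarrow\infty.
\end{equation}
If $a$ is constant, this energy is moving into the chain:
\begin{equation}\label{speed}
c^2P(t_1)/E(t_1)\ge(1-o(1))\,c\ep\sqrt{a^2-1}.
\end{equation}
(iii) For an abrupt start with $a<2\sqrt2/3$, the ratio $E/E_b$ remains $O(1)$
on $[0,T]$.
\end{theorem}

For a slow start, the limit of $\max E/E_b$ thus jumps from $1/2$ to infinity
as $a(1)$ crosses $1$.

To locate the threshold more finely we consider steady responses, with an ideal
absorbing end. We switch $g$ off for $n>N$, where $\ep^{-2}\le N\le\ep^{-5}$,
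and let no wave return from that region. For constant $A$, an {\em evanescent
response} is a real solution
\[
u_n=\sum_{m\ {\rm odd}}u_n^{(m)}e^{im\theta},\qquad
\|u_n\|=\sum_m|u_n^{(m)}|,
\]
with two properties. First, $u^{(m)}_{n+1}=\zeta_mu^{(m)}_n$ for $n\ge N$,
where $\zeta_m$ is the decaying or outgoing root of
$c^2(\zeta+\zeta^{-1}-2)=1-m^2\Omega^2$. Second,
\begin{equation}\label{evan}
\|u_n\|\le K\chi_n,\qquad \chi_n=\ep\,e^{-\lambda n}+\ep^3,
\end{equation}
where $K$ is any sufficiently large fixed constant. The term $\ep^3$ leaves
room for the harmonic phonons.

\begin{theorem}\label{stat}
Assume that $1+4c^2$ is not the square of an odd integer, and let
\begin{equation}\label{Ac}
A_c=4\ep+\Big(\frac{1+8b}9+\frac1{6c^2}\Big)\ep^3.
\end{equation}
There is a constant $C$ such that, for small $\ep$, an evanescent response
exists for every $A$ in $[0,A_c-C\ep^5]$, and none exists for $A>A_c+C\ep^5$.
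\end{theorem}

The condition on $c$ keeps the harmonics away from the upper band edge. We
prove Theorem \ref{dyn} in the next four paragraphs and Theorem \ref{stat} in
the three that follow.

\paragraph*{Momentum balance.}

Put $L_n=c^2\Delta u_n$ for $n\ge1$ and $L_0=\ddot f+V'(f)$, so that
$\dot p_n=L_n-V'(u_n)$ for all $n\ge0$. In $\dot P$ the sums of
$\nabla(p_n^2)$ and of $L_n(d_n+d_{n-1})=c^2(d_n^2-d_{n-1}^2)$ telescope. The
potential contributes the trapezoidal sum for $\int_f^0V'du$. Hence
\begin{align}
\dot P&=\tfrac12\dot f^2-V(f)+\tfrac12c^2d_0^2-\tfrac12L_0d_0+{\cal R},
\label{P}\\
{\cal R}&=\tfrac1{12}\sum V'''(\tilde u_n)\,d_n^3,\nonumber
\end{align}
with $\tilde u_n$ between $u_n$ and $u_{n+1}$. A similar identity is used to
bound the boundary derivative for the nonlinear Schr\"odinger equation
\cite{sb}.

Equation \eqref{P} already gives a bound at every frequency. For sine-Gordon,
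$|{\cal R}|\le\frac1{12}(2E/c^2)^{3/2}$ and $cP\le E+\frac14\dot f^2$. Suppose
that $A$ is constant and that
\[
\Phi=\frac{\Omega^2A^2}4-1+J_0(A)-\frac{(1+\Omega^2A)^2}{8c^2}>0,
\]
where $J_0$ is the Bessel function. Fix $0<\eta<1$, minimize \eqref{P} over
$d_0$ and integrate. For any initial state we get
$E(t)\ge(1-\eta)c\Phi t-{\rm const}$ until $E$ reaches
$\frac12c^2(12\eta\Phi)^{2/3}$, which it must therefore do.

We return to the setting \eqref{T}. Let $\delta\ge\ep$ satisfy
$\delta^{5/2}T\to0$, so that $\delta=o(\ep^{4/5})$. Assume that on an interval
$[0,t_1]\subset[0,T]$
\begin{equation}\label{size}
M\le\delta,\qquad D\le\delta^3.
\end{equation}
Summing $\nabla(\rho_n^2)$ gives $\rho_n^2\le2\sqrt{MD}\le2\delta^2$. Also
$|P|\le\delta^2$, $E=M/2+O(\delta^2)$ and
$\sum(|d_n|+|\dot d_n|)^3=O(\delta^{9/2})$.

In \eqref{P} we then have ${\cal R}=O(\delta^{11/2})$ and
$L_0d_0=O(\ep^3\delta^{3/2})$, and both are $o(\ep^4)$. Since
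$\ddot f+f=\ep^2f+O(\ep/T)$,
\[
\tfrac12\dot f^2-V(f)=\tfrac12\tfrac{d}{dt}(f\dot f)
-\tfrac12\ep^2f^2+\tfrac1{24}f^4+o(\ep^4).
\]
The oscillating terms on the right form the time derivative of a function of
size $O(\ep^2)$, up to $o(\ep^4)$. We absorb this function in $Q=P+O(\ep^2)$
and obtain
\begin{equation}\label{Q}
\dot Q=\tfrac12c^2d_0^2+4\ep^4a^2(a^2-1)+o(\ep^4).
\end{equation}
The source term changes sign at $a=1$.

\paragraph*{An almost conserved quantity.}

Sine-Gordon breathers are critical points of a combination of the energy with a
higher integral of motion \cite{amp}. The chain lacks that integral, but a
correction term, in the spirit of \cite{ckstt}, provides a substitute:
\begin{align}
F&=G+\ep^2E-\frac18\sum_{n\ge1}h_n^2-S+c^2L_0d_0,\label{F}\\
G&=\frac{c^2}2D+\frac12\sum_{n\ge1}L_n^2,\quad
S=\frac{c^2}{16}\sum(5u_n^2+3p_n^2)d_n^2.\nonumber
\end{align}
Under \eqref{size}, inspection of each term gives
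\begin{equation}\label{Flow}
2F\ge c^2D+\ep^2M-\frac1{16}\sum\rho_n^4-o(\delta^3).
\end{equation}
We claim that, for $t\le t_1$,
\begin{equation}\label{Fbal}
F(t)-F(0)=-2c^2\!\int_0^t\!\dot A\,d_0\sin\theta\,dt'+o(\delta^3).
\end{equation}

Write $\simeq$ for equality up to $O(\delta^{11/2})$. This covers sums with one
factor $\rho$ and three factors $d$ or $\dot d$, and sums with four factors
$\rho$ and two factors $d$ or $\dot d$. Summation by parts and Taylor's formula
yield
\begin{align*}
\dot G&=-c^2L_0\dot d_0-c^2\sum\dot d\;\nabla g(u)\\
&\simeq-c^2L_0\dot d_0+\frac{c^2}2\sum u^2d\dot d,\\
-\frac18\frac d{dt}\sum_{n\ge1}h^2
&=\frac{c^2}4h_0p_0d_0+\frac{c^2}4\sum d\;\nabla(hp)\\
&\simeq\frac{c^2}4h_0p_0d_0\\
&\quad+\frac{c^2}8\sum\big[(u^2+3p^2)d\dot d+2upd^2\big],\\
\dot S&\simeq\frac{c^2}8\sum\big[(5u^2+3p^2)d\dot d+2upd^2\big].
\end{align*}
The sums cancel in $\dot F$. There remains $\dot F\simeq c^2d_0B$, where
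\begin{align*}
B&=\dot L_0-\ep^2\dot f+\tfrac14h_0\dot f\\
&=\dddot f+\Omega^2\dot f-\tfrac38f^2\dot f+\tfrac18\dot f^3+O(\ep^5)\\
&=-2\dot A\sin\theta+\tfrac18A^3\cos3\theta+O(\ep^5).
\end{align*}
As $\delta^{11/2}T=o(\delta^3)$, it is enough to show that
\begin{equation}\label{third}
\int_0^tA^3d_0\,e^{3i\theta}dt'=o(\ep^3).
\end{equation}

Let $\zeta$ be the root with $|\zeta|<1$ of
$c^2(\zeta+\zeta^{-1}-2)=1-9\Omega^2+i/T$. It stays away from $1$. The
imaginary part of this equation gives $|\zeta|^{-1}-|\zeta|\ge1/(c^2T)$, whence
$\sum_{n\ge1}|\zeta|^{2n}\le c^2T$. By \eqref{chain}, the sum
$Y=\sum_{n\ge1}\zeta^nu_n$ satisfies
\begin{align}
c^2d_0={}&-(\ddot Y+9\Omega^2Y)+iY/T\nonumber\\
&+c^2(\zeta-1)f-\sum_{n\ge1}\zeta^ng(u_n).\label{Y}
\end{align}
We apply the identity
\[
(1-\zeta)\sum_{n\ge1}\zeta^nx_n=\zeta x_0+\sum\zeta^{n+1}\nabla x_n
\]
to $u$, $p$ and $g(u)$. It shows that
$|Y|+|\dot Y|=O(\ep+\sqrt{\delta^3T})=o(1)$, and that the last sum in
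\eqref{Y} is $O(\ep^3+\delta\sqrt{MD})=O(\delta^3)=o(1/T)$. Now multiply
\eqref{Y} by $A^3e^{3i\theta}$ and integrate. The term in $f$ oscillates and
gives $O(\ep^4)$. Finally $(\ddot Y+9\Omega^2Y)e^{3i\theta}$ is the derivative
of $(\dot Y-3i\Omega Y)e^{3i\theta}$, and $A^3$ has total variation $O(\ep^3)$.
This proves \eqref{third} and \eqref{Fbal}.

\paragraph*{Energy transmission.}

We prove (ii). Choose $s_0<1$ with $a_0=a(s_0)>1$ and set
\[
\delta^2=a_0^2(a_0^2-1)(1-s_0)\,\ep^4T.
\]
Then $\delta$ is a constant times $\ep\sqrt\tau$, and
$\delta^{5/2}T=O(\ep^{1/2}\tau^{9/4})\to0$. If \eqref{size} held on all of
$[0,T]$, then by \eqref{Q} the function $Q$ would gain at least
$(4-o(1))\delta^2$ between $s_0T$ and $T$. This contradicts
$|Q|\le(1+o(1))\delta^2$. There is therefore a first time $t_1\le T$ at which
$M=\delta$ or $D=\delta^3$.

Up to that time \eqref{Q} gives $\int d_0^2\,dt=O(\ep^4T)$, while
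$\int\dot A^2dt=O(\ep^2/T)$. The integral in \eqref{Fbal} is thus $O(\ep^3)$,
as is $F(0)$. Hence $F(t_1)=o(\delta^3)$, and \eqref{Flow} implies
\[
c^2D\le\tfrac18M^{3/2}D^{1/2}+o(\delta^3).
\]
If $D(t_1)=\delta^3$, this forces $M^{3/2}\ge(8c^2-o(1))\delta^{3/2}$. In both
cases $M(t_1)$ is at least a positive constant times $\delta$, which is
\eqref{growth}.

For constant $a$, fix $0<\sigma<\sqrt{a^2-1}$. By \eqref{E},
\[
\sigma\ep\dot E/c\le\tfrac12c^2d_0^2+\tfrac12\sigma^2\ep^2\dot f^2.
\]
The last term has mean at most $4\sigma^2a^2\ep^4$, which is strictly less than
the source in \eqref{Q}. Integration gives
$c^2P(t_1)\ge\sigma c\ep E(t_1)-O(\ep^2)$. Since $E(t_1)/\ep\to\infty$ and
$\sigma$ is arbitrary, \eqref{speed} follows.

\paragraph*{The barrier.}

We prove (i) and (iii). Let $r_n=\rho_n/4\ep$, so that $r_0=a+o(1)$, and define
\[
q(r)=r\sqrt{1-r^2},\quad
W(r)=2\!\int_0^r\!q=\tfrac23\big[1-(1-r^2)^{3/2}\big].
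\]
Fix $\bar r$ with $a(1)<\bar r<1$, and take for $\delta$ a large constant times
$\ep$. Let $[0,t_1]\subset[0,T]$ be the maximal interval on which \eqref{size}
holds and all $r_n\le\bar r$. There \eqref{Flow} gives
\begin{equation}\label{I}
\frac F{8c\ep^3}\ge I-o(1),\quad
I=\sum\Big[\frac{(\nabla r_n)^2}\lambda+\lambda q(r_n)^2\Big].
\end{equation}
We bound $I$ by Bogomolny's argument \cite{bog}. Each term is at least
$2q(r_n)|\nabla r_n|=|\nabla W(r_n)|+O((\nabla r_n)^2)$, and
$\sum(\nabla r_n)^2=O(\ep)$. The profile goes from $r_0$ to its maximum and
then to $0$, so
\begin{equation}\label{bar}
I\ge2W(\max_nr_n)-W(a)-o(1).
\end{equation}

For the abrupt start $r_n(0)=a\Omega e^{-\lambda n}$. Evaluating \eqref{F} at
$t=0$ and using \eqref{Fbal}, we get $F/8c\ep^3=a^2-a^4/4+o(1)$ up to $t_1$.
With $\beta=\sqrt{1-a^2}$,
\[
2W(1)-W(a)-a^2+\frac{a^4}4=\frac{(1+\beta)^3(3\beta-1)}{12},
\]
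which is positive for $a<2\sqrt2/3$. If $\bar r$ is chosen close enough to $1$,
\eqref{I} and \eqref{bar} keep $\max r_n$ strictly below $\bar r$.

For the slow start $F(0)=0$, and the momentum balance controls the integral in
\eqref{Fbal}. Fix $\nu>0$ and put $\gamma=\sqrt{q(a)^2+\nu}$. By \eqref{Q},
\begin{align*}
2c|d_0\sin\theta|&\le\frac{c^2d_0^2}{4\ep^2\gamma}
+4\ep^2\gamma\sin^2\theta\\
&\le\frac{\dot Q}{2\ep^2\gamma}+2\ep^2\gamma(2-\cos2\theta)+o(\ep^2).
\end{align*}
Multiply by $c\dot A=4c\ep\dot a\ge0$ and integrate. The functions
$\dot a/\gamma$ and $\dot a\gamma$ have size and total variation $O(1/T)$, and
$Q=O(\ep^2)$. After integration by parts, the terms in $\dot Q$ and
$\cos2\theta$ are $O(\ep/T)=o(\ep^3)$. The main term is
$16c\ep^3\int\gamma\,da$. As $\nu$ is arbitrary,
\begin{equation}\label{Fup}
F/8c\ep^3\le W(a)+o(1),
\end{equation}
and \eqref{bar} gives $\max r_n\le a+o(1)<\bar r$.

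For both starts $F<8c\ep^3$, so \eqref{Flow} gives
$c^2D+(1-\bar r^2)\ep^2M\le17c\ep^3$. The inequalities \eqref{size} are
therefore strict if the constant $\delta/\ep$ was chosen large enough. By
continuity $t_1=T$, which proves (iii).

For the slow start, \eqref{I} and \eqref{Fup} give in addition
\[
\lambda\sum\big[\lambda^{-1}\nabla r_n+q(r_n)\big]^2=I-W(a)+o(1)=o(1).
\]
Pair the bracket with $r_n/\sqrt{1-r_n^2}$ and apply the Cauchy-Schwarz
inequality. Then
\[
\lambda\sum r_n^2=-\sum\frac{r_n\nabla r_n}{\sqrt{1-r_n^2}}+o(1)
=1-\sqrt{1-a^2}+o(1).
\]
Since $E/E_b=\frac12\lambda\sum r_n^2+o(1)$, this is \eqref{stored}. Theorem
\ref{dyn} is proved.

\paragraph*{Harmonic phonons.}

Consider now an evanescent response. Write $u=v+w$ with
$v_n=z_ne^{i\theta}+{\rm c.c.}$ and $z=u^{(1)}$, and put $y=u^{(3)}$. Each
harmonic obeys
\begin{equation}\label{harm}
c^2\Delta u^{(m)}_n=(1-m^2\Omega^2)u_n^{(m)}+g^{(m)}_n,
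\end{equation}
where $g_n=g(u_n)$ for $n\le N$ and $g_n=0$ beyond. The norm $\|\cdot\|$ is
submultiplicative. The bounds on $N$ give $\chi_N=O(\ep^3)$ and
$\sum_{n\le N}\chi_n^k=O(\ep^{k-1})$ for $k\ge2$.

For $m=1$, equation \eqref{harm} and the end condition give
\begin{equation}\label{grad}
z_{n+1}-e^{-\lambda}z_n=-c^{-2}\sum_{j>n}e^{-\lambda(j-n)}g_j^{(1)},
\end{equation}
so $\nabla z_n=O(\ep\chi_n)$. For $|m|\ge3$ we have $u_0^{(m)}=0$, and
\[
u^{(m)}_n=\sum_{j=1}^N\frac{\zeta_m^{|n-j|}-\zeta_m^{n+j}}
{c^2(\zeta_m-\zeta_m^{-1})}\,g^{(m)}_j.
\]
We abbreviate this as $w={\cal G}g(u)$. By the assumption on $c$, these
$\zeta_m$ stay uniformly away from $\pm1$. The kernel and its partial sums in
$j$ are therefore bounded. It follows that $\sup_n\|({\cal G}\phi)_n\|$ is at
most a constant times the smaller of
\[
\sum_{j=1}^N\|\phi_j\|\quad{\rm and}\quad
\|\phi_N\|+\sum_{j=1}^{N-1}\|\nabla\phi_j\|.
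\]
The second bound gives ${\cal G}g(v)=O(\ep^3)$. The first gives
${\cal G}[g(u)-g(v)]=O(\ep\sup\|w\|)$. Hence $\|w_n\|=O(\ep^3)$.

For $1\le n\le N$, expansion of $g$ and equation \eqref{harm} with $m=3$ now
give
\begin{align}
g^{(1)}&=-\tfrac12|z|^2z+\tfrac b{12}|z|^4z-\tfrac12\bar z^2y
+O(\ep^6\chi),\label{g1}\\
y&=-\tfrac1{48}z^3-\tfrac18c^2\Delta y+O(\ep^5).\label{y}
\end{align}
In particular $c^2\Delta z=\ep^2z-\frac12|z|^2z+O(\ep^4\chi)$, so that
$\nabla^kz=O(\ep^k\chi)$ for $k\le3$. We insert this value of $\Delta z$ in
\[
2|z|^2z=|z|^2(z_++z_-)-|z|^2\Delta z,\qquad z_\pm=z_{n\pm1}.
\]
This puts the cubic term in the form of Ablowitz and Ladik \cite{al}, and
\eqref{harm}, \eqref{g1}, \eqref{y} combine into
\begin{align}
c^2\Delta z={}&\ep^2z-\tfrac14|z|^2(z_++z_-)+\partial_{\bar z}\Theta
\nonumber\\
&+\tfrac1{16}c^2\bar z^2\Delta y+O(\ep^6\chi),\label{red}\\
\Theta(z)={}&\frac{\ep^2|z|^4}{8c^2}
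+\Big(\frac{1+8b}{96}-\frac1{8c^2}\Big)\frac{|z|^6}3.\nonumber
\end{align}

\paragraph*{Threshold amplitude.}

Shift time so that $z_0=A/2$, and put $x=\nabla z_0$. Multiply \eqref{red} by
$\bar z_+-\bar z_-$, take the real part and sum over $1\le n<N$. The left side
and the first two terms on the right telescope exactly. Their contributions at
the far end are $O(\ep^8)$, and so is the sum of the remainders.

The term in $\Theta$ is a trapezoidal sum, apart from an end correction
$O(\ep^5|x|)$. It equals $-\Theta(z_0)$ with error
$O(\ep^3\sum|\nabla z|^3)=O(\ep^8)$.

The phonons enter through $\sum\phi_n\Delta y_n$, where
$\phi=\bar z^2(\bar z_+-\bar z_-)$. We have $\phi_1=O(\ep^2|x|+\ep^5)$,
$\nabla\phi=O(\ep^2\chi^3)$ and $\Delta\phi=O(\ep^3\chi^3)$. Since
$y=O(\ep^3)$, two summations by parts bound this sum by $O(\ep^5|x|+\ep^8)$.
Altogether
\[
c^2|x|^2-\ep^2z_0{\rm Re}\,z_1+\tfrac14z_0^2|z_1|^2-\Theta(z_0)
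=O(\ep^5|x|+\ep^8).
\]
Substitute $z_1=z_0+x$ and complete the square. With
$x_*=z_0(2\ep^2-z_0^2)/(4c^2+z_0^2)=O(\ep^3)$ we find
\begin{align}
(c^2+\tfrac14z_0^2)&|x-x_*|^2+z_0^2H(z_0)\nonumber\\
&=O(\ep^5|x-x_*|+\ep^8),\label{square}
\end{align}
where
\[
H(z)=\frac{z^2}4-\ep^2-\frac{(z^2-2\ep^2)^2}{16c^2}-\frac{\Theta(z)}{z^2}.
\]
For $z=O(\ep)$ one has $H'(z)=z/2+O(\ep^3)$, and
\[
H(2\ep)=-\Big(\frac{1+8b}{18}+\frac1{12c^2}\Big)\ep^4.
\]
So $H$ vanishes at $A_c/2+O(\ep^5)$. If $z_0\ge\ep$, \eqref{square} bounds
$H(z_0)$ above by $O(\ep^6)$. Therefore $A\le A_c+C\ep^5$, which is the second
assertion of Theorem \ref{stat}.

\paragraph*{Evanescent branch.}

It remains to construct the responses. We parametrize them by the position of
the envelope, which avoids the degeneracy at the turning point. For
$-1\le s\le\infty$ let $Z_n=2\ep/\cosh(\lambda n+s)$, so that
$c^2\Delta Z=\ep^2Z-\frac12Z^3+O(\ep^5)$. With $z=Z+\xi$, equation \eqref{harm}
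for $m=1$ reads ${\cal L}\xi=R$, where
\begin{align*}
{\cal L}\xi&=c^2\Delta\xi-\ep^2\xi+Z^2(\xi+\bar\xi/2),\\
R&=g^{(1)}+Z^2(\xi+\bar\xi/2)-c^2\Delta Z+\ep^2Z.
\end{align*}
No value is imposed on $\xi_0$. In this paragraph norms include the supremum
over $n$.

The operator ${\cal L}$ has a right inverse of norm $O(\ep^{-2})$, continuous
in $s$. To see this, choose $n_0=O(1/\ep)$ such that $3Z_n^2\le\ep^2$ for
$n\ge n_0$ and all $s$. On $n>n_0$, with $\xi_{n_0}=0$, the maximum principle
bounds $(\ep^2-c^2\Delta)^{-1}$ by $\ep^{-2}$. A Neumann series then gives a
solution with $|\xi|\le2|R|/\ep^2$, and $\nabla\xi=O(|R|/\ep)$ as in
\eqref{grad}. We continue it to $n=0$ by the recurrence. Each of the $O(1/\ep)$
steps multiplies $|\xi_n|+|\nabla\xi_n|/\ep$ by at most $1+O(\ep)$ and adds
$O(|R|/\ep)$, which gives the stated norm.

Consider the map $(\xi,w)\mapsto({\cal L}^{-1}R,{\cal G}g(u))$ on the set
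$\|w\|\le C_1\ep^3$, $|\xi|\le C_2\ep^3$. Apply the second bound on ${\cal G}$
to $g(2Z\cos\theta)$ and the first to the rest. For small $\ep$,
\[
\|{\cal G}g(u)\|\le C_0\ep^3,\qquad
|{\cal L}^{-1}R|\le C_0(\ep^3+\|w\|),
\]
with $C_0$ independent of $C_1$ and $C_2$. The set is invariant for $C_1=C_0$
and $C_2=C_0(1+C_0)$. The Lipschitz constants of ${\cal L}^{-1}R$ are
$O(\ep^2)$ in $\xi$ and $O(1)$ in $w$, and those of ${\cal G}g(u)$ are
$O(\ep)$. The map is thus a contraction for the norm $\sqrt\ep\,|\xi|+\|w\|$.

The fixed point satisfies \eqref{evan} and $w_0=0$. Its first harmonic is
bounded, hence decaying beyond $N$. After a time shift it is an evanescent
response of amplitude $A(s)=2|z_0|$. This amplitude is continuous in $s$, and
$A(\infty)=0$.

For $|s|\le1$ we have $z_0>\ep$ and $x-x_*=\nabla Z_0+O(\ep^3)$. The difference
$\nabla Z_0$ is of order $\ep^2$ with opposite signs at $s=\pm1$, so
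${\rm Re}\,x=x_*$ for some $s$. Next multiply \eqref{harm} for $m=1$ by
$\bar z_n$ and sum the imaginary parts. By \eqref{g1},
\[
c^2z_0\,{\rm Im}\,x=-\sum_{n=1}^N{\rm Im}(\bar z_ng_n^{(1)})=O(\ep^5).
\]
At that value of $s$, then, $x-x_*=O(\ep^4)$. Equation \eqref{square} gives
$H(z_0)=O(\ep^6)$, that is $A(s)=A_c+O(\ep^5)$. All smaller amplitudes occur by
continuity, and Theorem \ref{stat} is proved.

\paragraph*{Sine-Gordon and Klein-Gordon.}

For both chains of \cite{gl1}, formula \eqref{Ac} can be written
\begin{equation}
A_c=8\sqrt{\frac{1-\Omega}{1+\Omega}}+\frac{\ep^3}{6c^2}+O(\ep^5).
\end{equation}
The first term is the coefficient of $\sin\theta$ in
$4\arctan(\ep\sin\theta/\Omega)$, the breather at its center. The drive has to
match only this harmonic, because the mismatch at $3\Omega$ does not affect the
threshold at this order. The lattice correction has the sign opposite to that
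in \eqref{As}, and
\begin{equation}
A_c-A_s=\tfrac13(1+c^{-2})\,\ep^3+O(\ep^5).
\end{equation}
Evanescent responses therefore persist strictly above $A_s$.

At $\Omega=0.9$ and $c=4$, \eqref{As} and \eqref{Ac} give $A_s\approx1.80$ and
$A_c\approx1.83$, while the simulations of \cite{gl1} show an onset at $1.79$.
These use the abrupt start, for which Theorem \ref{dyn} places the onset
between $0.94$ and $1$ times the steady threshold. The observed ratio $0.98$
lies in this range, although $\ep\approx0.44$ is too large for a strict test.

\paragraph*{Conclusion.}

Near the band edge, supratransmission follows from the equations of the
discrete chain. It sets in when the mean of $\frac12\dot f^2-V(f)$ becomes
positive at leading order, and it requires neither integrability nor an exact
breather.

Theorem \ref{dyn} covers the finite times \eqref{T} and fixes the threshold to
leading order. The finer value \eqref{Ac} is proved for steady responses, and
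we have not shown that a slow start follows them all the way to $A_c$. It also
remains to prove that the transmitted energy forms a train of breathers with
constant mean flux, and to find the sharp threshold for a sinusoidal drive deep
in the gap.

\end{document}
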